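\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}
{\bigskip\noindent{\sc Proof.}\ \ \rm }{\hfill$\Box$\bigskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}

\title{A dimension--free entropy jump inequality for Gaussian Wick products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\numberwithin{equation}{section}

\begin{abstract}
Relative to the Gaussian measure, the density of a normalized sum of independent random vectors is a Wick product. We bound the entropy of such sums. If an isotropic random vector in $\R^d$ satisfies a Poincar\'e inequality with constant $C$, then the relative entropy and the relative Fisher information of the normalized sum of $n$ copies are at most $2C/(2C+n-1)$ times their initial values. This is the one dimensional bound of Johnson--Barron and Artstein--Ball--Barthe--Naor, now in every dimension and without log--concavity. We also treat summands with different laws, and densities on infinite dimensional Gaussian Hilbert spaces. Finally, assuming only a square integrable Stein kernel, we obtain the optimal rate $1/n$ in the entropic central limit theorem, with an exponentially small dependence on the initial entropy. This removes the logarithm from the bounds of Ledoux--Nourdin--Peccati and Courtade--Fathi--Pananjady.
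\end{abstract}

\section{Introduction}

Let $\mu$ be the standard Gaussian measure on $\R^d$, and let $a_1,\dots,a_n$ be positive numbers with $\sum_i a_i^2=1$. In \cite{dls}, Da Pelo, Lanconelli and Stan identified the Wick product
\begin{eqnarray}
W &=& \Gamma(a_1)f_1\diamond\cdots\diamond\Gamma(a_n)f_n, \label{W}
\end{eqnarray}
for $n=2$, with a rescaled Lebesgue convolution. They proved norm inequalities on the convolution side, among them $\|W\|_p\leq\|f_1\|_p\|f_2\|_p$. Since their constants do not involve $d$, they could then pass to infinite dimensions. We study the entropy of $W$, and pass to infinite dimensions in the same way.

If $f_i$ is the $\mu$--density of $X_i$ and the $X_i$ are independent, then $W$ is the $\mu$--density of $S=\sum_i a_iX_i$. For a random vector $X$ with $\mu$--density $f$, set
\[
D(X)=\int f\log f\,d\mu,\qquad I(X)=\int\frac{|\nabla f|^2}{f}\,d\mu .
\]
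All our vectors are {\em isotropic}: they have mean zero and identity covariance. The Shannon--Stam inequality \cite{stam} gives $D(S)\leq\sum_i a_i^2D(X_i)$, and the same holds for $I$. Without a further hypothesis, the gain can be an arbitrarily small fraction of the right--hand side. The usual hypothesis is the Poincar\'e inequality
\begin{eqnarray}
\Var\psi(X) &\leq& C\,E|\nabla\psi(X)|^2. \label{poincare}
\end{eqnarray}
Write $S_n$ for the sum of $n$ independent copies of $X$, divided by $\sqrt n$.

In \cite{bbn}, Ball, Barthe and Naor showed that for $d=1$, (\ref{poincare}) implies the {\em entropy jump}
\begin{eqnarray}
D(S_2) &\leq& \left(1-\frac{1}{2C+2}\right)D(X). \label{bbn}
\end{eqnarray}
In \cite{jb} and \cite{abbn}, still for $d=1$, this was strengthened to
\begin{eqnarray}
D(S_n) &\leq& \frac{2C}{2C+n-1}\,D(X), \label{jb}
\end{eqnarray}
with the same bound for $I$. Weighted sums are treated in \cite{abbn}.

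In \cite{bn}, Ball and Nguyen obtained a dimension--free form of (\ref{bbn}) in $\R^d$ under the additional assumption that $X$ is log--concave. Eldan and Mikulincer \cite{em} and Bizeul \cite{biz} extended it to pairs of log--concave vectors with different laws. Without log--concavity, Courtade, Fathi and Pananjady \cite{cfp} used the HSI inequality of Ledoux, Nourdin and Peccati \cite{lnp} to prove
\begin{eqnarray}
D(S_n) &\leq& \frac{(C-1)d}{2n}\log\left(1+\frac{n\,I(X)}{(C-1)d}\right). \label{cfp}
\end{eqnarray}
This bound loses a logarithm, requires $I(X)<\infty$, and gives no jump. The method of \cite{jb} has also been adapted to random vectors, in Chapter 3 of \cite{johnson} and in a recent preprint of C.-S.~Deng, L.~Wang and L.~Xu. As far as we know, it has remained open whether the Poincar\'e inequality alone gives (\ref{bbn}) or (\ref{jb}), with constants independent of $d$.

We answer this question affirmatively, and prove the following inequalities.

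First, (\ref{jb}) holds in every dimension with the same constant, both for $D$ and for $I$. If $X_1$ and $X_2$ are independent, have possibly different laws, and both satisfy (\ref{poincare}), then for $0<\lambda<1$,
\begin{eqnarray}
\lefteqn{\lambda D(X_1)+(1-\lambda)D(X_2)-D\left(\sqrt\lambda X_1+\sqrt{1-\lambda}X_2\right)} \nonumber\\
&\geq& \frac{\lambda(1-\lambda)}{2C+1}\left[D(X_1)+D(X_2)\right], \label{stability}
\end{eqnarray}
whenever the entropies are finite.

Second, the entropy bounds hold for Wick products of densities on any separable Gaussian Hilbert space.

Third, the initial entropy is forgotten exponentially fast. For $n\geq3$, (\ref{poincare}) implies
\begin{eqnarray}
D(S_n) &\leq& \frac{C-1}{n-1}\left[d+4\cdot2^{-n/(12C)}D(X)\right]. \label{forget}
\end{eqnarray}
A bound of this form needs only a square integrable Stein kernel, which is a much weaker assumption than (\ref{poincare}).

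The orders of these bounds cannot be improved. For large $C$, the jump $1/(2C+1)$ is optimal up to a factor of about $2$. We do not determine its exact value.

Our proof builds on the projection method of Johnson and Barron \cite{jb}. That method estimates a certain matrix field twice. Integration by parts controls its columns, each with a weight given by an eigenvalue of the Fisher information matrix. The Poincar\'e inequality concerns its rows. For a general matrix field, comparing the two costs the largest of these eigenvalues. The observation that removes this loss is that the field is an average of Hessians of $\log W$, so its rows and columns coincide. For (\ref{forget}), we integrate by parts against a whole block of summands. This block plays the part of the Gaussian summand in the Stein kernel formulas for the score in \cite{nps} and \cite{lnp}.

Section 2 collects the definitions and standard facts. Section 3 relates the Wick product to the Fisher information of a sum and contains the basic estimate. The theorems, and the examples showing their sharpness, are in Section 4.

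\section{Background}

Let $H\subset L^2(\Omega,{\mathcal F},P)$ be a separable Gaussian Hilbert space, and assume that it generates ${\mathcal F}$. We refer to \cite{janson} for the Wick product $\diamond$ and the second quantization operators $\Gamma(c)$. On the exponentials ${\mathcal E}_\xi=\exp(\xi-E[\xi^2]/2)$, $\xi\in H$, they act by
\[
{\mathcal E}_\xi\diamond{\mathcal E}_\eta={\mathcal E}_{\xi+\eta},\qquad \Gamma(c){\mathcal E}_\xi={\mathcal E}_{c\xi}.
\]
The exponentials span a dense subspace of $L^1$. The case $p=1$ of the H\"older inequality in \cite{dls}, applied $n-1$ times, shows that (\ref{W}) extends to a continuous multilinear map from $(L^1)^n$ to $L^1$. When $H$ has dimension $d$, we identify $(\Omega,P)$ with $(\R^d,\mu)$.

We now turn to isotropic vectors in $\R^d$. The quantities $D$ and $I$ are $+\infty$ when they are not otherwise defined. For $t>0$, let
\[
X^{(t)}=e^{-t}X+\sqrt{1-e^{-2t}}\,Z,
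\]
where $Z$ is a standard Gaussian vector independent of $X$. We use the following classical facts; see \cite{barron,cs,johnson}.

\begin{lemma}\label{classical}
For every isotropic $X$ we have $I(X^{(t)})\leq I(X)$ and
\begin{eqnarray}
D(X) &=& \int_0^\infty I(X^{(t)})\,dt. \label{debruijn}
\end{eqnarray}
Moreover, $I$ is lower semicontinuous under convergence in law.
\end{lemma}

A {\em test function} for $X$ is a $C^1$ function $\psi$ such that $\psi(X)$ and $\nabla\psi(X)$ are square integrable. We understand (\ref{poincare}) for all test functions. By a cutoff argument, it suffices to check it for compactly supported ones. Linear functions show that $C\geq1$. By subadditivity of the variance, $X^{(t)}$ satisfies (\ref{poincare}) with constant $e^{-2t}C+1-e^{-2t}\leq C$.

A {\em Stein kernel} for $X$ is a matrix valued function $\tau$, with $\tau(X)$ square integrable, such that
\begin{eqnarray}
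E[\langle X,e\rangle\psi(X)] &=& E\langle\tau(X)e,\nabla\psi(X)\rangle \label{stein}
\end{eqnarray}
for all $e\in\R^d$ and all test functions. Again, compactly supported ones suffice. The kernel need not be symmetric. Linear functions give $E\tau(X)=\Id$. We call
\[
\Sigma=E\left[(\tau(X)-\Id)^T(\tau(X)-\Id)\right]
\]
the {\em discrepancy matrix} of $\tau$. The two parts of the next lemma come from \cite{cfp} and \cite{lnp}, respectively.

\begin{lemma}\label{kernels}
If $X$ satisfies (\ref{poincare}), then it has a Stein kernel with $\Sigma\leq(C-1)\Id$. If $X$ has a Stein kernel with discrepancy matrix $\Sigma$, then $X^{(t)}$ has one with discrepancy matrix at most $e^{-4t}\Sigma$.
\end{lemma}

\begin{proof}
By (\ref{poincare}), the left--hand side of (\ref{stein}) is a linear functional of $\nabla\psi(X)\in L^2$, of norm at most $\sqrt C|e|$. Its Riesz representative $\tau(X)e$ is linear in $e$, and
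\[
E|(\tau(X)-\Id)e|^2=E|\tau(X)e|^2-|e|^2\leq(C-1)|e|^2 .
\]
For the second assertion, apply (\ref{stein}) to $X$ and Gaussian integration by parts to $Z$. This gives the kernel $\Id+e^{-2t}E[\tau(X)-\Id\mid X^{(t)}]$, and Jensen's inequality gives the bound.
\end{proof}

We call $X$ {\em smooth} if $X=Y+\delta Z$, where $\delta>0$ and $Y$ is square integrable and independent of $Z$. Each $X^{(t)}$ is smooth, and so are nonzero linear combinations of independent smooth vectors. A smooth vector has a positive $C^\infty$ Lebesgue density $p$. Its {\em score} $\rho=\nabla\log p$ satisfies
\[
\rho(x)=-\delta^{-1}E[Z\mid X=x],\qquad \nabla\rho(x)=\delta^{-2}\left(\mathrm{Cov}(Z\mid X=x)-\Id\right).
\]
Hence $\rho(X)$ and $\nabla\rho(X)$ have moments of all orders. We also have
\[
E\left[e^{|Z|^2/4}\mid X=x\right]\leq\frac{(2\pi\delta^2)^{-d/2}}{p(x)}\leq\exp\left(\frac{E|x-Y|^2}{2\delta^2}\right).
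\]
By Jensen's inequality, there is therefore a constant $K$, depending on $X$, such that
\begin{eqnarray}
|\rho(x)|^2+|\nabla\rho(x)| &\leq& K(1+|x|^2). \label{growth}
\end{eqnarray}
If $\psi$ is $C^1$, $\psi(X)\in L^2$ and $\nabla\psi(X)\in L^1$, integration by parts with a cutoff gives
\begin{eqnarray}
E[\psi(X)\rho(X)] &=& -E\nabla\psi(X). \label{parts}
\end{eqnarray}

Let $X$ be smooth and isotropic, with $\mu$--density $f$. Put $J=E[\rho(X)\rho(X)^T]$ and $u(x)=\nabla\log f(x)=\rho(x)+x$. From (\ref{parts}) we get $Eu(X)=0$ and
\begin{eqnarray}
E[u(X)X^T]=0,\qquad E[u(X)u(X)^T]=J-\Id=-E\nabla u(X). \label{moments}
\end{eqnarray}
In particular $J\geq\Id$ and $I(X)=\tr(J-\Id)$.

Finally, we recall the Hoeffding decomposition \cite{hoeffding}. A square integrable function $U$ of independent vectors $X_1,\dots,X_n$ is an orthogonal sum $U=\sum_TU_T$ over the subsets $T$ of $\{1,\dots,n\}$. The term $U_T$ depends only on the $X_j$ with $j\in T$, and it has mean zero in each of them. If $EU=0$, then $U_{\{i\}}=E[U\mid X_i]$. We write $\|U\|=(E|U|^2)^{1/2}$.

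\section{A connection between the Wick product and the Fisher information of a sum}

We begin with the convolution identity of \cite{dls} in probabilistic form; see also \cite{ls}.

\begin{lemma}\label{dictionary}
For $f_1,\dots,f_n\in L^1(\Omega)$, the Wick product (\ref{W}) satisfies
\begin{eqnarray}
E[We^{ih}] &=& \prod_{j=1}^nE[f_je^{ia_jh}],\qquad h\in H. \label{fourier}
\end{eqnarray}
In particular, if the $f_j$ are the $\mu$--densities of independent vectors $X_j$ in $\R^d$, then $W$ is the $\mu$--density of $S=\sum_ja_jX_j$.
\end{lemma}

\begin{proof}
For $f_j={\mathcal E}_{\xi_j}$, both sides of (\ref{fourier}) equal $\exp(i\sum_ja_jE[\xi_jh]-E[h^2]/2)$, because $\sum_ja_j^2=1$. Both sides are multilinear and continuous on $(L^1)^n$, so they agree everywhere. In $\R^d$, the right--hand side is the characteristic function of $S$.
\end{proof}

Taking one factor equal to $1$, we see that $\Gamma(e^{-t})f$ is the density of $X^{(t)}$. The distributivity of $\Gamma(e^{-t})$ over the Wick product then says that
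\begin{eqnarray}
S^{(t)}\ \mbox{ has the same law as }\ \sum_ja_jX_j^{(t)}, \label{distributive}
\end{eqnarray}
with independent Gaussian vectors on the right. Characteristic functions show that this remains true when the $X_j$ have no densities.

Our two hypotheses will enter through a single notion. A positive semidefinite matrix $M$ is {\em admissible} for $X$ if
\begin{eqnarray}
\left(E[\langle X,e\rangle\psi(X)]\right)^2 &\leq& \langle Me,e\rangle\,E|\nabla\psi(X)|^2 \label{admissible}
\end{eqnarray}
for every $e\in\R^d$ and every test function with $E\nabla\psi(X)=0$.

\begin{lemma}\label{twomatrices}
Let $X$ be smooth and isotropic. The discrepancy matrix of any Stein kernel is admissible for $X$. If (\ref{poincare}) holds, then $C(\Id-J^{-1})$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $E\nabla\psi(X)=0$. Then $\tau$ can be replaced by $\tau-\Id$ in (\ref{stein}), and the Cauchy--Schwarz inequality gives the first assertion. Also, by (\ref{parts}),
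\[
E[\langle X,e\rangle\psi(X)]=E\left[\langle X+J^{-1}\rho(X),e\rangle\,\psi(X)\right].
\]
The vector $X+J^{-1}\rho(X)$ has mean zero and covariance $\Id-J^{-1}$. The square of the last expectation is thus at most $\langle(\Id-J^{-1})e,e\rangle\Var\psi(X)$, and (\ref{poincare}) gives the second assertion.
\end{proof}

For the rest of this section, $X_1,\dots,X_n$ are independent, smooth and isotropic, and $n\geq2$. We write $\rho_i$, $u_i$, $J_i$ for the objects attached to $X_i$, and $J_S$ for the Fisher information matrix of $S$. By Lemma \ref{dictionary}, the function $u$ attached to $S$ is $u_S=\nabla\log W$. Set
\[
U=u_S(S)=\sum_TU_T,\qquad g_i=a_iE\langle U_{\{i\}},u_i(X_i)\rangle .
\]
We have $U_\emptyset=0$ and
\begin{eqnarray}
I(S) &=& \sum_T\|U_T\|^2. \label{parseval}
\end{eqnarray}
The next lemma is the basic estimate of the paper.

\begin{lemma}\label{basic}
We have
\begin{eqnarray}
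I(S)=\sum_{i=1}^ng_i\qquad\mbox{and}\qquad |g_i|\leq a_i\sqrt{I(X_i)}\,\|U_{\{i\}}\|. \label{first}
\end{eqnarray}
Fix $i$, a matrix $M$ admissible for $X_i$, and a nonempty set $B\subset\{1,\dots,n\}\setminus\{i\}$. Define
\[
b=\Big(\sum_{j\in B}a_j^2\Big)^{1/2},\qquad Y=\frac1b\sum_{j\in B}a_jX_j,\qquad R=\sum_{\emptyset\neq T\subset B}U_{T\cup\{i\}},
\]
and let $J_Y$ be the Fisher information matrix of $Y$. Then
\begin{eqnarray}
|g_i| &\leq& \frac{a_i^2}{b}\sqrt{\tr(J_YM)}\;\|R\|. \label{second}
\end{eqnarray}
\end{lemma}

\begin{proof}
Put $Q=J_S-\Id$, so that $\tr Q=I(S)$ and $E\nabla u_S(S)=-Q$. With $S'=S-a_iX_i$, define
\[
\varphi_i(x)=E\,u_S(a_ix+S'),\qquad V_i(x)=E\,\nabla u_S(a_ix+S')+Q .
\]
Then $U_{\{i\}}=\varphi_i(X_i)$. By (\ref{growth}) we may differentiate under the expectation, so $\varphi_i$ is $C^1$ and $\nabla\varphi_i=a_i(V_i-Q)$. The matrix $V_i(X_i)$ is square integrable and has mean zero. It is also {\em symmetric}, since $\nabla u_S$ is the Hessian of $\log W$.

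By (\ref{parts}), $E\langle\varphi_i(X_i),\rho_i(X_i)\rangle=a_i\tr Q$. Hence
\begin{eqnarray}
g_i &=& a_i^2\tr Q+a_iE\langle\varphi_i(X_i),X_i\rangle. \label{gi}
\end{eqnarray}
The last terms add up to $E\langle U,S\rangle$, which is zero by (\ref{moments}). This proves the identity in (\ref{first}). The inequality there is Cauchy--Schwarz.

To prove (\ref{second}), choose an orthonormal basis $e_1,\dots,e_d$ of eigenvectors of $J_Y$, with eigenvalues $\lambda_1,\dots,\lambda_d\geq1$. We estimate $V_i$ first by rows and then by columns.

\medskip\noindent
{\bf Claim 1:} \ We have
\begin{eqnarray}
|g_i| &\leq& a_i^2\sqrt{\tr(J_YM)}\left(\sum_{k=1}^d\frac{\|V_i(X_i)^Te_k\|^2}{\lambda_k}\right)^{1/2}. \label{rows}
\end{eqnarray}
Let $\psi_k(x)=\langle\varphi_i(x)+a_iQx,e_k\rangle$. This is a test function for $X_i$. Its gradient is $a_iV_i^Te_k$, which has mean zero. Since $X_i$ is isotropic, (\ref{gi}) can be written as
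\[
g_i=a_i\sum_kE[\langle X_i,e_k\rangle\psi_k(X_i)].
\]
Applying (\ref{admissible}) to each term gives
\[
|g_i|\leq a_i^2\sum_k\langle Me_k,e_k\rangle^{1/2}\,\|V_i(X_i)^Te_k\| .
\]
Now (\ref{rows}) follows from the Cauchy--Schwarz inequality, because $\sum_k\lambda_k\langle Me_k,e_k\rangle=\tr(J_YM)$.

\medskip\noindent
{\bf Claim 2:} \ We have
\begin{eqnarray}
b^2\sum_{k=1}^d\frac{\|V_i(X_i)e_k\|^2}{\lambda_k} &\leq& \|R\|^2. \label{columns}
\end{eqnarray}
Let $\xi_k=\langle\rho_Y(Y),e_k\rangle$, where $\rho_Y$ is the score of $Y$. The vector $S$ is the sum of $bY$ and a vector independent of $Y$. We integrate by parts in $Y$, as (\ref{growth}) and (\ref{parts}) allow, and obtain
\begin{eqnarray}
E[U\xi_k\mid X_i] &=& -b\,V_i(X_i)e_k+b\,Qe_k. \label{inY}
\end{eqnarray}
Insert the Hoeffding decomposition on the left. The variable $\xi_k$ is a centered function of $(X_j)_{j\in B}$. So $U_T$ contributes nothing unless $T\subset B\cup\{i\}$ and $T\cap B\neq\emptyset$. The remaining terms with $i\notin T$ contribute a constant vector. Those with $i\in T$ add up to $R$, and their contribution has mean zero. Subtracting the means in (\ref{inY}), we find
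\[
E[R\,\xi_k\mid X_i]=-b\,V_i(X_i)e_k .
\]
The variables $\xi_k/\sqrt{\lambda_k}$ are orthonormal and independent of $X_i$. Bessel's inequality, applied conditionally on $X_i$ to each coordinate of $R$, gives (\ref{columns}).

\medskip
Since $V_i^T=V_i$, the sums in (\ref{rows}) and (\ref{columns}) are the same. This proves (\ref{second}).
\end{proof}

\section{Main results}

\begin{theorem}\label{jump}
{\bf (Finite dimensional entropy jump inequality.)} \ Let $d\geq1$ and $n\geq2$. Let $X_1,\dots,X_n$ be independent isotropic vectors in $\R^d$, each satisfying (\ref{poincare}) with constant $C$, and let $S=\sum_ia_iX_i$. Let $\Phi$ stand for either $D$ or $I$. Then
\begin{eqnarray}
\Phi(S) &\leq& \sum_{i=1}^na_i^2\left(1-\frac{1-a_i^2}{2C+1}\right)\Phi(X_i). \label{A}
\end{eqnarray}
If all the $a_i$ are equal, then
\begin{eqnarray}
\Phi(S) &\leq& \frac{2C}{2C+n-1}\cdot\frac1n\sum_{i=1}^n\Phi(X_i). \label{B}
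\end{eqnarray}
If all the $X_i$ have the same law and $\alpha=\sum_ia_i^4$, then
\begin{eqnarray}
\Phi(S) &\leq& \frac{2C\alpha}{2C\alpha+1-\alpha}\,\Phi(X_1). \label{Cc}
\end{eqnarray}
\end{theorem}

\begin{proof}
We first take $\Phi=I$ and assume that the $X_i$ are smooth. Write $I_i=I(X_i)$. For $i\neq j$, let
\[
t_{ij}=\tr\left(J_j(\Id-J_i^{-1})\right)\geq0 .
\]
If $X_i$ and $X_j$ have the same law, then $t_{ij}=I_i$. In general, the eigenvalues of $J_jJ_i^{-1}$ are positive, and those of $J_iJ_j^{-1}$ are their reciprocals. Thus $\tr(J_jJ_i^{-1}+J_iJ_j^{-1})\geq2d$, which gives
\begin{eqnarray}
t_{ij}+t_{ji} &\leq& I_i+I_j. \label{tij}
\end{eqnarray}

Apply (\ref{second}) with $B=\{j\}$ and with $M=C(\Id-J_i^{-1})$, which is admissible by Lemma \ref{twomatrices}. We get
\[
|g_i|\leq\frac{a_i^2}{a_j}\sqrt{Ct_{ij}}\;\|U_{\{i,j\}}\| .
\]
Choose numbers $\theta_{ij}\geq0$, for $i\neq j$, and put $\theta_i=\sum_{j\neq i}\theta_{ij}$. Using (\ref{first}), we have
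\begin{eqnarray*}
I(S) &=& \sum_i(1-\theta_i)g_i+\sum_{i\neq j}\theta_{ij}g_i\\
&\leq& \sum_i|1-\theta_i|\,a_i\sqrt{I_i}\,\|U_{\{i\}}\|+\sum_{i\neq j}\theta_{ij}\frac{a_i^2}{a_j}\sqrt{Ct_{ij}}\,\|U_{\{i,j\}}\| .
\end{eqnarray*}
Here the sums over $i\neq j$ run over ordered pairs. By (\ref{parseval}),
\[
\sum_i\|U_{\{i\}}\|^2+\frac12\sum_{i\neq j}\|U_{\{i,j\}}\|^2\leq I(S).
\]
Since $I(S)$ is finite, the Cauchy--Schwarz inequality yields
\begin{eqnarray}
I(S) &\leq& \sum_i(1-\theta_i)^2a_i^2I_i+2C\sum_{i\neq j}\theta_{ij}^2\frac{a_i^4}{a_j^2}\,t_{ij}. \label{master}
\end{eqnarray}
The three inequalities correspond to three choices of $\theta_{ij}$.

For (\ref{A}), take $\theta_{ij}=\varepsilon a_j^2$ with $\varepsilon>0$. Then $(1-\theta_i)^2\leq1-(2\varepsilon-\varepsilon^2)(1-a_i^2)$. By (\ref{tij}),
\[
\sum_{i\neq j}a_i^4a_j^2t_{ij}\leq\sum_{i<j}a_i^2a_j^2(I_i+I_j)=\sum_ia_i^2(1-a_i^2)I_i .
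\]
Therefore
\[
I(S)\leq\sum_ia_i^2I_i-\left(2\varepsilon-(2C+1)\varepsilon^2\right)\sum_ia_i^2(1-a_i^2)I_i ,
\]
and we set $\varepsilon=1/(2C+1)$.

For (\ref{B}), take $\theta_{ij}=\theta/(n-1)$. By (\ref{tij}) and (\ref{master}),
\[
I(S)\leq\left[(1-\theta)^2+\frac{2C}{n-1}\,\theta^2\right]\frac1n\sum_iI_i .
\]
For $\kappa>0$, the minimum of $(1-\theta)^2+\kappa\theta^2$ over $0\leq\theta\leq1$ is $\kappa/(1+\kappa)$. This gives (\ref{B}).

For (\ref{Cc}), take $\theta_{ij}=\theta_ia_j^2/(1-a_i^2)$ and minimize over each $\theta_i$ in the same way, with $\kappa=2Ca_i^2/(1-a_i^2)$. We obtain
\[
I(S)\leq I_1\sum_ia_i^2\,\frac{2Ca_i^2}{1+(2C-1)a_i^2} .
\]
The function $x\mapsto2Cx/(1+(2C-1)x)$ is concave on $[0,1]$. Jensen's inequality, with weights $a_i^2$, gives (\ref{Cc}).

Now let the $X_i$ be arbitrary. The vectors $X_i^{(t)}$ are smooth and isotropic, and they satisfy (\ref{poincare}) with constant $C$. By (\ref{distributive}), each inequality just proved takes the form
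\[
I(S^{(t)})\leq\sum_ic_i\,I(X_i^{(t)}),
\]
with positive coefficients $c_i$ that do not depend on $t$. Letting $t\to0$ and using Lemma \ref{classical}, we obtain the theorem for $\Phi=I$. Integrating over $t$ and using (\ref{debruijn}), we obtain it for $\Phi=D$.
\end{proof}

Inequality (\ref{B}) contains (\ref{jb}) in every dimension, and (\ref{A}) with $n=2$ is (\ref{stability}).

We next let the dimension be infinite. For a probability density $f$ on $(\Omega,{\mathcal F},P)$, put $D(f)=E[f\log f]$. We say that $f$ is {\em isotropic with Poincar\'e constant $C$} if, for every finite orthonormal family $h_1,\dots,h_d$ in $H$, the vector $(h_1,\dots,h_d)$ is isotropic and satisfies (\ref{poincare}) under the measure $f\,dP$.

\begin{theorem}\label{general}
{\bf (General entropy jump inequality for Gaussian Wick products.)} \ Let $H$ be a separable Gaussian Hilbert space. Let $f_1,\dots,f_n$ be probability densities that are isotropic with Poincar\'e constant $C$. Then the Wick product $W$ in (\ref{W}) is a probability density. Under the respective hypotheses, (\ref{A}), (\ref{B}) and (\ref{Cc}) hold with $D(W)$ and $D(f_i)$ in place of $\Phi(S)$ and $\Phi(X_i)$. In particular, for one such density $f$ and $W_n=(\Gamma(1/\sqrt n)f)^{\diamond n}$,
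\begin{eqnarray}
\frac12\|W_n-1\|_1^2\ \leq\ D(W_n) &\leq& \frac{2C}{2C+n-1}\,D(f). \label{llt}
\end{eqnarray}
\end{theorem}

\begin{proof}
We may assume that $H$ is infinite dimensional. Fix an orthonormal basis $h_1,h_2,\dots$, and let ${\mathcal F}_d$ be generated by $h_1,\dots,h_d$. Apply (\ref{fourier}) to all $h$ in the span of these $d$ variables. It shows that $E[W\mid{\mathcal F}_d]$ is the Wick product (\ref{W}) of the densities $E[f_i\mid{\mathcal F}_d]$. By Lemma \ref{dictionary} it is a probability density. Theorem \ref{jump} and Jensen's inequality give
\[
D\left(E[W\mid{\mathcal F}_d]\right)\leq\sum_ic_i\,D\left(E[f_i\mid{\mathcal F}_d]\right)\leq\sum_ic_i\,D(f_i),
\]
with the same coefficients $c_i$ for all $d$. The martingale $E[W\mid{\mathcal F}_d]$ converges to $W$ almost surely and in $L^1$, so $W$ is a probability density. Since $x\log x$ is bounded below, Fatou's lemma gives the bound on $D(W)$. The first inequality in (\ref{llt}) is Pinsker's inequality.
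\end{proof}

Thus (\ref{llt}) is a local limit theorem on Wiener space with an explicit rate. Convergence of these Wick powers was studied, under different hypotheses, in \cite{ls}.

So far we have used Lemma \ref{basic} only when $B$ has one element. Large blocks give a second kind of bound, for which the Poincar\'e inequality is not needed.

\begin{theorem}\label{clt}
{\bf (Entropic central limit theorem with a Stein kernel.)} \ Let $X$ be an isotropic vector in $\R^d$ with a Stein kernel. Suppose that its discrepancy matrix satisfies $\tr\Sigma\leq s^2$ and $\Sigma\leq\sigma\Id$, where $\sigma>0$. For $n\geq3$, put
\[
\varepsilon_n=\frac{4\sigma}{n-1}\,2^{-n/(12\sigma+6)} .
\]
Then
\begin{eqnarray}
D(S_n) &\leq& \frac{s^2}{n-1}+\varepsilon_nD(X), \label{Dclt}\\
I(S_n) &\leq& \frac{4s^2}{n-1}+\varepsilon_nI(X). \label{Iclt}
\end{eqnarray}
Moreover, for every integer $k$ with $1\leq k\leq2(n-1)/3$,
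\begin{eqnarray}
I(S_n) &\leq& \frac{2}{n-1}\left[s^2+\sigma I(S_k)\right]. \label{near}
\end{eqnarray}
In particular, $\limsup_{n\to\infty}nI(S_n)\leq2s^2$ whenever $I(X)<\infty$.
\end{theorem}

\begin{proof}
Assume first that $X$ is smooth, and write $F_m=I(S_m)$. We use Lemma \ref{basic} with equal weights. By symmetry $g_i=F_n/n$, and $\|U_T\|^2$ depends only on $r=|T|$. Call this number $v_r$. From (\ref{first}) and $nv_1\leq F_n$ we recover Stam's inequality $F_n\leq F_1$.

Let $1\leq k\leq n-2$. Take a block $B$ with $k$ elements, so that $b^2=k/n$ and $Y$ has the law of $S_k$. The matrix $\Sigma$ is admissible by Lemma \ref{twomatrices}. Since $J_Y-\Id$ is positive semidefinite,
\[
\tr(J_Y\Sigma)=\tr\Sigma+\tr\left((J_Y-\Id)\Sigma\right)\leq s^2+\sigma F_k .
\]
Hence (\ref{second}) gives
\begin{eqnarray}
\frac kn\,F_n^2 &\leq& (s^2+\sigma F_k)\,\|R\|^2. \label{block}
\end{eqnarray}

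We compare $\|R\|^2$ with $F_n$ by counting subsets:
\[
\|R\|^2=\sum_{r=2}^{k+1}\binom{k}{r-1}v_r,\qquad F_n=\sum_{r=1}^n\binom nr v_r .
\]
Put $x=k/(n-1)<1$. For $2\leq r\leq k+1$,
\[
\binom{k}{r-1}\Big/\binom nr=\frac{rk}{n(n-1)}\prod_{j=1}^{r-2}\frac{k-j}{n-1-j}\leq\frac{k}{n(n-1)}\,r\,x^{r-2}.
\]
Inserting this in (\ref{block}), we find
\begin{eqnarray}
F_n &\leq& \frac{\max_{r\geq2}r\,x^{r-2}}{n-1}\,(s^2+\sigma F_k). \label{count}
\end{eqnarray}
For $x\leq2/3$ the maximum equals $2$, which proves (\ref{near}). For every $x<1$ we have
\[
r\,x^{r-2}\leq2(r-1)x^{r-2}\leq2\sum_{j=0}^{r-2}x^j\leq\frac2{1-x} .
\]
So (\ref{count}) also gives
\begin{eqnarray}
F_n &\leq& \frac{2}{n-1-k}\,(s^2+\sigma F_k),\qquad1\leq k\leq n-2. \label{far}
\end{eqnarray}

We now iterate. Let $\ell$ be the integer with $4\sigma<\ell\leq4\sigma+1$. For $m\geq\ell+2$, apply (\ref{far}) with $m$ summands and $k=m-\ell-1$, and multiply by $\sigma$. The result is
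\[
\sigma F_m-s^2\leq\frac12\left(\sigma F_{m-\ell-1}-s^2\right).
\]
Starting from any $m\geq1$, this step can be used $\lfloor(m-1)/(\ell+1)\rfloor$ times. That number is at least $m/(4\sigma+2)-1$. Since every $F_j$ is at most $F_1$, we obtain
\begin{eqnarray}
\sigma F_m &\leq& s^2+2\sigma\,2^{-m/(4\sigma+2)}F_1. \label{iterate}
\end{eqnarray}
For $n\geq3$, the integer $k=\lfloor2(n-1)/3\rfloor$ is at least $n/3$. Combining (\ref{near}) for this $k$ with (\ref{iterate}) for $m=k$ proves (\ref{Iclt}).

Now let $X$ be arbitrary. By Lemma \ref{kernels}, the smooth vector $X^{(t)}$ satisfies the hypotheses with $e^{-4t}s^2$ in place of $s^2$ and with the same $\sigma$. In view of (\ref{distributive}),
\[
I(S_n^{(t)})\leq\frac{4e^{-4t}s^2}{n-1}+\varepsilon_nI(X^{(t)}) .
\]
Integration over $t$ gives (\ref{Dclt}). Letting $t\to0$ and using Lemma \ref{classical} gives (\ref{Iclt}), and (\ref{near}) extends in the same way. Finally, if $I(X)<\infty$, then $I(S_k)\to0$ by (\ref{Iclt}). The last assertion thus follows from (\ref{near}).
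\end{proof}

\begin{corollary}
If $X$ is isotropic and satisfies (\ref{poincare}) with $C>1$, then (\ref{forget}) holds for all $n\geq3$.
\end{corollary}

\begin{proof}
By Lemma \ref{kernels}, we may take $\sigma=C-1$ and $s^2=(C-1)d$ in (\ref{Dclt}).
\end{proof}

We close with two examples, which justify the statements about sharpness made in the introduction.

\medskip\noindent
{\bf The dependence on $n$ and $d$.} \ Let the coordinates of $X$ be independent standardized gamma variables with shape $\beta>2$. They are log--concave, so (\ref{poincare}) holds with a constant independent of $d$. The diagonal matrix with entries $1+x_j/\sqrt\beta$ is a Stein kernel, for which $\tr\Sigma=d/\beta$. The coordinates of $S_n$ are standardized gamma variables with shape $n\beta$, so
\[
I(S_n)=\frac{2d}{n\beta-2} .
\]
Thus $nI(S_n)\to2\tr\Sigma$. The order $1/n$ in (\ref{B}), the order $s^2/n$ in (\ref{Iclt}), and the constant $2$ in (\ref{near}) are therefore optimal.

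\medskip\noindent
{\bf The dependence on $C$.} \ Fix $C>1$, and put $\eta=1/C$. For $0<\delta<1$, let $X$ have the law
\[
(1-\eta)N(0,\delta^2)+\eta N(0,v),\qquad\mbox{where }\ (1-\eta)\delta^2+\eta v=1 .
\]
Then $1\leq v\leq C$. If $G$ is a centered Gaussian variable with variance $w$, then
\[
E\left(\psi(G)-\psi(0)\right)^2\leq w\,E\psi'(G)^2 .
\]
To see this, apply the Gaussian Poincar\'e inequality to the odd extension of $\psi-\psi(0)$ from each half--line. Averaging over the two components shows that $X$ satisfies (\ref{poincare}) with constant $C$.

The law of $S_n$ is a mixture of $n+1$ centered Gaussian laws. One of them has variance $\delta^2$ and weight $(1-\eta)^n$, and the others have variances in $[1/n,C]$. The differential entropy of such a mixture differs from the average of the entropies of its components by at most $\log(n+1)$. So, for fixed $n$ and $C$, as $\delta\to0$,
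\[
D(S_n)=(1-\eta)^n\log(1/\delta)+O(1),\qquad\frac{D(S_n)}{D(X)}\longrightarrow\left(1-\frac1C\right)^{n-1}.
\]
For $n=2$, the jump $1/(2C+1)$ given by Theorem \ref{jump} thus cannot be replaced by any number larger than $1/C$. For $C\geq2$, the exponential rate in (\ref{forget}) is optimal up to an absolute constant in the exponent.

\end{document}
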